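\documentclass[aps,amsmath,amssymb,amsfonts]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathbb{I}}

\begin{document}
\title{Exact polygamy relations for the concurrence of assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polygamy relations bound the assisted entanglement between one party and a group by the assisted entanglement of the pairs. For mixed multiqubit states we determine the exact maximum of the concurrence of assistance across $A|B_1\cdots B_n$, given all the pairwise values. The same formula holds for the convex-roof extended negativity of assistance. It contains the pure-state inequality of Gour, Bandyopadhyay and Sanders, and it implies every valid multiqubit polygamy relation between these values, for any power and any weights. It also shows that the squared inequality, which has been used for mixed states, fails for them by a factor of up to two. In arbitrary finite dimensions we prove that the squared inequality holds for all pure states, and that it holds up to a factor of four for all mixed states. Examples compare the new relations with the existing ones.
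\end{abstract}

\maketitle

\section{Introduction}
Entanglement cannot be distributed at will among several parties. For qubits $A,B_1,\dots,B_n$, the concurrence obeys the monogamy relation $C^2_{A|B_1\cdots B_n}\geq\sum_iC^2_{AB_i}$ \cite{ckw,ov}. The concurrence of assistance $C_a$ \cite{lve} obeys a relation in the opposite direction, called polygamy. Gour, Bandyopadhyay and Sanders \cite{gbs} proved a conjecture of Ref.~\cite{gms}: every \emph{pure} multiqubit state satisfies
\begin{equation}\label{gbs}
C^2_{aA|B_1\cdots B_n}\leq\sum_{i=1}^nC^2_{aAB_i}.
\end{equation}

Many tighter relations have been built on these two inequalities. Xie, Zhao and Li \cite{xzl}, improving on Ref.~\cite{jfq}, gave weighted relations for the $\alpha$th power of an entanglement measure and the $\beta$th power of an assisted measure. For example, if $\mathcal{E}^\delta_{aA|BC}\leq\mathcal{E}^\delta_{aAB}+u\mathcal{E}^\delta_{aAC}$ and $\mathcal{E}^\delta_{aAB}\leq h\mathcal{E}^\delta_{aAC}$, then for $\beta\geq\delta$
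\begin{equation}\label{xzl}
\mathcal{E}^\beta_{aA|BC}\leq\mathcal{E}^\beta_{aAB}+\big[(u+h)^{\beta/\delta}-h^{\beta/\delta}\big]\mathcal{E}^\beta_{aAC}.
\end{equation}
The weights have been refined further in Refs.~\cite{zjlm,cjw,wg,cjmw}. These works assume a basic inequality of exponent $\delta$ and then estimate the function $(1+t)^{\beta/\delta}$. A value $u<1$ requires additional information on the quantity being bounded. Without it, such a polygamy bound cannot be smaller than $(\sum_i\mathcal{E}^\delta_{aAB_i})^{\beta/\delta}$, so further progress needs a better basic inequality.

For the monogamy of concurrence no better inequality between the same quantities exists, because W-class states attain equality for all admissible pairwise values \cite{ckw}. For polygamy two questions remain. First, inequality (\ref{gbs}) is quoted for mixed states \cite{jf}, and its counterpart for negativity is applied to them in Ref.~\cite{xzl}, but the proof in Ref.~\cite{gbs} covers only pure states. The mixed-state theorem of Ref.~\cite{lfal} concerns a different quantity, the maximal average of $C^2$. Second, beyond qubits, the relations of Refs.~\cite{kim,jf} replace $C_a$ by a larger quantity $\tau_a$. To our knowledge, inequality (\ref{gbs}) itself has remained open there.

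In this paper we answer both questions. Theorem 1 gives the exact polygamy relation for mixed multiqubit states. It shows that their largest polygamy exponent is $\delta=1$, and it is strictly tighter than the relation with that exponent as soon as two pairwise values are nonzero. Corollary 2 gives all admissible weights for the powers $\beta>1$. Theorem 3 proves (\ref{gbs}) for pure states in every finite dimension, together with a version for mixed states whose constant depends neither on $n$ nor on the dimensions.

\section{Preliminary knowledge}
We allow unnormalized vectors and positive operators, and reserve the word ``state'' for trace one. For Hermitian operators put
$$S(P,Q)=\Tr P\,\Tr Q-\Tr(PQ),\qquad S(P)=S(P,P).$$
The concurrence of a bipartite vector $\psi$ with marginals $\psi_A,\psi_B$ is $C(\psi)=\sqrt{2S(\psi_A)}=\sqrt{2S(\psi_B)}$ \cite{rungta}. The concurrence of assistance (CoA) is
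$$C_a(\rho)=\max\Big\{\sum_kC(\psi_k):\ \rho=\sum_k|\psi_k\rangle\langle\psi_k|\Big\}.$$
It is homogeneous of degree one and satisfies $C_a(\rho+\rho')\geq C_a(\rho)+C_a(\rho')$. For two qubits it equals the fidelity $\Tr\sqrt{\sqrt\rho\,\widetilde\rho\sqrt\rho}$ with the spin-flipped state \cite{lve}, so it is continuous there.

If $P,Q\geq0$ have traces $p,q>0$, then $S(P/p-Q/q)\leq0$, which gives
\begin{equation}\label{rev}
2S(P,Q)\geq\frac qpS(P)+\frac pqS(Q)\geq2\sqrt{S(P)S(Q)}.
\end{equation}
Hence $\sqrt S$ is superadditive on positive operators, and
\begin{equation}\label{marg}
C_a^2(\rho)\leq2\min\{S(\rho_A),S(\rho_B)\}.
\end{equation}

Suppose that $A$ is a qubit. Then $C(\psi)=2\sqrt{\mu\nu}$, where $\mu\geq\nu$ are the eigenvalues of $\psi_A$. For a unit vector this is also the negativity $\|(|\psi\rangle\langle\psi|)^{T_A}\|_1-1$. The convex-roof extended negativity of assistance (CRENoA) $\widetilde N_a$ therefore equals $C_a$, and \emph{all results below with a qubit $A$ hold for CRENoA as well}. Moreover, an invertible operator $G$ acting on a qubit party gives
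\begin{equation}\label{filter}
C_a(G\rho G^\dagger)=|\det G|\,C_a(\rho).
\end{equation}

The multiqubit result rests on three lemmas.

{\bf [Lemma 1]}. Let $A$ be a qubit and let $\omega_{AB}\geq0$ have trace $T$. If a unit vector $v$ satisfies $\langle v|\omega_B|v\rangle\geq T-\Lambda$ with $0\leq\Lambda\leq T/2$, then $C_a^2(\omega)\leq4\Lambda(T-\Lambda)$.

{\sf [Proof].} Take any decomposition $\{\psi_k\}$ of $\omega$, with squared Schmidt coefficients $\mu_k\geq\nu_k$. Since $\mu_k\geq\langle v|(\psi_k)_B|v\rangle$, the sum $\nu=\sum_k\nu_k$ is at most $\Lambda$. By the Cauchy--Schwarz inequality, $\sum_k2\sqrt{\mu_k\nu_k}\leq2\sqrt{\nu(T-\nu)}\leq2\sqrt{\Lambda(T-\Lambda)}$. $\Box$

The next lemma uses the local filtering normal form of Ref.~\cite{vdd}. We also use the fact that a two-qubit state with maximally mixed marginals is a mixture of maximally entangled states \cite{hh}.

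{\bf [Lemma 2]}. Let $\rho$ be a full-rank two-qubit state with $\rho_A=\id/2$, and let $x=C_a(\rho)$. For an orthonormal basis $\{|0\rangle,|1\rangle\}$ of $A$, define the states $\sigma_j=2\langle j|\rho|j\rangle$ of $B$. Let $\lambda(s)$ be the smaller eigenvalue of $s\sigma_0+\sigma_1$.

(1) There are a basis and a number $s_*\geq1$ such that $\lambda_*=\lambda(s_*)$ satisfies
$$\lambda_*(1+s_*-\lambda_*)=s_*x^2,\qquad x^2/2\leq\lambda_*\leq x^2.$$
In this basis $\lambda(s)\leq x^2$ for $1\leq s\leq s_*$.

(2) In every basis, $\lambda(s)\leq sx^2$ for all $s\geq1$.

{\sf [Proof].} Minimize $\Tr[\rho(P\otimes Q)]$ over positive $P,Q$ of determinant one. The minimum exists because $\rho$ has full rank. For a minimizing pair let $\omega=(P\otimes Q)^{1/2}\rho(P\otimes Q)^{1/2}$. Minimality gives
$$\Tr\,\omega_B=\min_{Q'>0,\ \det Q'=1}\Tr(\omega_BQ')=2\sqrt{\det\omega_B},$$
so $\omega_B$ is a multiple of the identity. The same holds for $\omega_A$. Thus $\omega$ decomposes into maximally entangled vectors, and by (\ref{filter}),
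$$x^2=C_a^2(\omega)=(\Tr\,\omega)^2=4\det\omega_B=4\det\Tr_A(\rho P).$$
Choose the basis in which $P=\mathrm{diag}(s_*^{1/2},s_*^{-1/2})$ with $s_*\geq1$. The last identity becomes $\det(s_*\sigma_0+\sigma_1)=s_*x^2$. So $\lambda_*$ is the smaller root of
$$f(\lambda)=\lambda^2-(1+s_*)\lambda+s_*x^2.$$
Since $f(x^2)=x^4-x^2\leq0$, we have $\lambda_*\leq x^2$. The larger root is at most $1+s_*$, so $\lambda_*\geq s_*x^2/(1+s_*)\geq x^2/2$. The function $\lambda(s)$ is nondecreasing, which completes (1).

In particular $\lambda(1)\leq x^2$. This number is the smaller eigenvalue of $2\rho_B$ and does not depend on the basis. Part (2) now follows from $s\sigma_0+\sigma_1\leq s(\sigma_0+\sigma_1)$. $\Box$

{\bf [Lemma 3]}. Let $\rho$ be a two-qubit state with $\rho_A=\id/2$. If $\langle a,1|\rho|a,1\rangle=0$ for some unit vector $a$, then $C_a^2(\rho)=2p$, where $p=\langle1|\rho_B|1\rangle$.

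{\sf [Proof].} Let $b$ be a unit vector orthogonal to $a$. The vectors of any decomposition have the form $\psi_k=\xi_k|a,0\rangle+\zeta_k|b,0\rangle+\eta_k|b,1\rangle$, with $\sum_k|\xi_k|^2=1/2$ and $\sum_k|\eta_k|^2=p$. Therefore $\sum_kC(\psi_k)=2\sum_k|\xi_k\eta_k|\leq\sqrt{2p}$. For $p>0$, the Hermitian matrix $2\xi\xi^\dagger-\eta\eta^\dagger/p$ is traceless, so some unitary conjugation makes its diagonal vanish. Mixing the $\psi_k$ by this unitary gives a decomposition with $2|\xi_k|^2=|\eta_k|^2/p$ for all $k$, which attains the bound. $\Box$

From now on $n\geq2$, and we abbreviate
$$z=C_a(\rho_{A|B_1\cdots B_n}),\qquad x_i=C_a(\rho_{AB_i}),\qquad X=\sum_{i=1}^nx_i^2.$$

\section{Exact polygamy properties of multiqubit states}
In this section all parties are qubits. Label them so that $x_1$ is the largest pairwise value, and put
$$y=\sqrt{x_2^2+\cdots+x_n^2},\qquad c=2\sqrt{\det\rho_A}.$$
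By (\ref{marg}), $z$ and all $x_i$ are at most $c$, so we may assume $c>0$. Define
\begin{equation}\label{Phi}
\Phi_c(x)=\begin{cases}
x_1\sqrt{1-y^2/c^2}+y\sqrt{1-x_1^2/c^2},& X<c^2,\ x_1\geq y,\\[2pt]
\sqrt{X(2-X/c^2)},& X<c^2,\ x_1<y,\\[2pt]
c,& X\geq c^2.
\end{cases}
\end{equation}
The branches agree on their common boundaries. The function is continuous, nondecreasing in $c$, and satisfies $\Phi_c(x)=c\,\Phi_1(x/c)$.

{\bf [Theorem 1]}. Every state $\rho_{AB_1\cdots B_n}$ of $n+1$ qubits, pure or mixed, satisfies
\begin{equation}\label{main}
C_{aA|B_1\cdots B_n}\leq\Phi_c(C_{aAB_1},\dots,C_{aAB_n})\leq\Phi_1(C_{aAB_1},\dots,C_{aAB_n}).
\end{equation}
Conversely, for every $c\in(0,1]$ and every $x\in[0,c]^n$, some state has these values of $c,x_1,\dots,x_n$ and has $z=\Phi_c(x)$.

{\sf [Proof].} Fix an invertible $\rho_A$. Conjugation by $(2\rho_A)^{-1/2}$ maps the states with this marginal bijectively onto the states with marginal $\id/2$. By (\ref{filter}) it divides $z$ and every $x_i$ by $c$. It therefore suffices to treat $\rho_A=\id/2$, $c=1$.

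\emph{Upper bound.} We may assume that $\rho$ has full rank. Indeed, mixing in the maximally mixed state with weight $\epsilon$ preserves $\rho_A$, changes the $x_i$ continuously, and leaves a total CoA of at least $(1-\epsilon)z$. Full rank implies $y>0$. We may also assume $X<1$, since $z\leq1$.

Use the basis of $A$ and the numbers $s_*,\lambda_*$ that Lemma 2(1) gives for the pair $AB_1$. For $s\geq1$ let $\lambda_i(s)$ be the eigenvalue defined in Lemma 2 for the pair $AB_i$, in this basis. Put $G=\mathrm{diag}(\sqrt s,1)$ on $A$ and $\omega=2G\rho G$. Then $\Tr\,\omega=1+s$, $C_a(\omega)=2\sqrt s\,z$, and $\lambda_i(s)$ is the smaller eigenvalue of $\omega_{B_i}$.

Let $v_i$ be a top eigenvector of $\omega_{B_i}$ and let $v=v_1\otimes\cdots\otimes v_n$. As in Ref.~\cite{hss}, the operator inequality $\id-|v\rangle\langle v|\leq\sum_i(\id-|v_i\rangle\langle v_i|)$ gives $\langle v|\omega_{B_1\cdots B_n}|v\rangle\geq1+s-\sum_i\lambda_i(s)$. Lemma 1 then yields
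\begin{equation}\label{key}
z^2\leq\frac{\Lambda(1+s-\Lambda)}{s}\qquad\text{whenever}\quad\sum_i\lambda_i(s)\leq\Lambda\leq\frac{1+s}2.
\end{equation}
By Lemma 2(2) we can take $s=1$ and $\Lambda=X$. Thus, for any ordering of $x_1$ and $y$,
\begin{equation}\label{bal}
z^2\leq X(2-X).
\end{equation}
This proves the bound when $x_1<y$.

Now let $x_1\geq y$, and put
$$\tau=\frac{x_1\sqrt{1-x_1^2}}{y\sqrt{1-y^2}},\qquad m=x_1y\sqrt{(1-x_1^2)(1-y^2)}=\tau y^2(1-y^2)=\frac{x_1^2(1-x_1^2)}{\tau}.$$
We have $\tau\geq1$ because $x_1^2(1-x_1^2)-y^2(1-y^2)=(x_1^2-y^2)(1-X)\geq0$. We have $m\geq x_1^2y^2$ because $X<1$. The desired bound is
$$\Phi_1^2(x)=x_1^2+y^2-2x_1^2y^2+2m.$$
Since $y^2<1/2$, every $s\geq1$ satisfies $x_1^2+sy^2=X+(s-1)y^2\leq(1+s)/2$. So by Lemma 2, both of the following choices are allowed in (\ref{key}).

If $s_*\geq\tau$, take $s=\tau$ and $\Lambda=x_1^2+\tau y^2$. Then
$$z^2\leq\frac{(x_1^2+\tau y^2)\,[1-x_1^2+\tau(1-y^2)]}{\tau}=\Phi_1^2(x).$$
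If $s_*<\tau$, take $s=s_*$ and $\Lambda=\lambda_*+s_*y^2$. Using $\lambda_*(1+s_*-\lambda_*)=s_*x_1^2$ and $2\lambda_*\geq x_1^2$, we obtain
$$z^2\leq x_1^2+y^2(1-2\lambda_*)+s_*y^2(1-y^2)\leq x_1^2+y^2-x_1^2y^2+m\leq\Phi_1^2(x).$$

\emph{Attainment for $X<1$.} Choose numbers $t_i\in[0,1]$ with sum $2$ as follows:
\begin{equation}\label{tchoice}
\begin{array}{ll}
t_1=1,\quad t_i=x_i^2/y^2\ \ (i\geq2),&\text{if }x_1\geq y>0,\\
t_i=2x_i^2/X,&\text{if }x_1<y,\\
t_1=t_2=1,\quad t_i=0\ \ (i\geq3),&\text{if }y=0.
\end{array}
\end{equation}
No $t_i$ exceeds half of the sum, so the $t_i$ are the side lengths of a closed, possibly degenerate, polygon. Take the directions of its sides as the Bloch vectors of unit vectors $a_i\in\mathbb{C}^2$. Then $\sum_it_i|a_i\rangle\langle a_i|=\id$. Let $b_i$ be a unit vector orthogonal to $a_i$, and let $|1_i\rangle$ be the basis vector of $B_1\cdots B_n$ with a single $1$ at position $i$. Define
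\begin{equation}\label{extremal}
\rho=\sum_{i=1}^n|\phi_i\rangle\langle\phi_i|,\qquad
|\phi_i\rangle=\sqrt{\frac{t_i(1-X)+x_i^2}{2}}\,|a_i\rangle|0\cdots0\rangle+\frac{x_i}{\sqrt2}\,|b_i\rangle|1_i\rangle.
\end{equation}
Its marginal is $\rho_A=\frac12(1-X)\id+\frac12X\id=\id/2$. The state $\rho_{AB_i}$ has no weight on $|a_i,1\rangle$, and $\langle1|\rho_{B_i}|1\rangle=x_i^2/2$. By Lemma 3 its CoA is $x_i$. Finally, substituting (\ref{tchoice}) gives
$$z\geq\sum_iC(\phi_i)=\sum_ix_i\sqrt{t_i(1-X)+x_i^2}=\Phi_1(x).$$

\emph{Attainment for $X\geq1$.} Lay arcs of lengths $x_1^2,\dots,x_n^2\leq1$ end to end around a circle of circumference one. They cover the circle. Let $J$ be the nonempty set of arcs that contain a uniformly random point, so that $\Pr(i\in J)=x_i^2$. Write $|J\rangle$ for the basis vector with ones exactly on $J$. The pure state
\begin{equation}\label{pure}
\frac1{\sqrt2}\Big(|0\rangle|0\cdots0\rangle+|1\rangle\sum_J\sqrt{\Pr(J)}\,|J\rangle\Big)
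\end{equation}
has $\rho_A=\id/2$ and $z=1$. By Lemma 3 its pairwise values are $x_i$. $\Box$

Since $\Phi_c$ is attained at every point, no inequality that bounds $z$ from above in terms of $c,x_1,\dots,x_n$ can improve on Theorem 1. Two simple forms follow directly from (\ref{Phi}) and from (\ref{bal}) after rescaling by $c$.

{\bf [Corollary 1]}. (1) Every three-qubit state satisfies
$$\arcsin\frac{C_{aA|BC}}{c}\leq\arcsin\frac{C_{aAB}}{c}+\arcsin\frac{C_{aAC}}{c}.$$

(2) Every multiqubit state satisfies
\begin{equation}\label{two}
\sum_{i=1}^nC^2_{aAB_i}\geq c^2-c\sqrt{c^2-C^2_{aA|B_1\cdots B_n}}\geq\frac12\,C^2_{aA|B_1\cdots B_n}.
\end{equation}

A pure state has $z=c$, and the first inequality in (\ref{two}) is then exactly (\ref{gbs}). For mixed states the correction cannot be dropped.

{\bf Example 1}. For $0<x<1/\sqrt2$, consider the equal mixture of the three-qubit states
$$\sqrt{1-x^2}\,|000\rangle+x|110\rangle\qquad\text{and}\qquad\sqrt{1-x^2}\,|100\rangle+x|001\rangle.$$
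This is the state (\ref{extremal}) with $n=2$ and $x_1=x_2=x$. Hence
$$\widetilde N_{aAB}=\widetilde N_{aAC}=x,\qquad\widetilde N_{aA|BC}=2x\sqrt{1-x^2}.$$
At $x=1/2$ we get $\widetilde N^2_{aA|BC}=3/4$, whereas $\widetilde N^2_{aAB}+\widetilde N^2_{aAC}=1/2$. So (\ref{gbs}) is false for mixed states. Corollary 5 of Ref.~\cite{xzl}, which is (\ref{xzl}) for CRENoA with some $u\leq1$, fails on this state for $\beta=\delta=2$ and $h=1$. Its pure-state case is not affected. Letting $x\to0$ shows that every exponent $\delta>1$ fails for mixed states, and that the factor $1/2$ in (\ref{two}) is optimal.

The best basic inequality of the form used in Refs.~\cite{jfq,xzl,zjlm,cjw,wg,cjmw} is therefore $z\leq\sum_ix_i$ for mixed states. By (\ref{Phi}), $\Phi_c(x)<\sum_ix_i$ whenever at least two of the $x_i$ are nonzero. For such states Theorem 1 is strictly tighter than every bound obtained by estimating $(\sum_ix_i^\delta)^{\beta/\delta}$ with a valid exponent $\delta$. It also determines which weights are possible. Let $\mathcal{T}=\{t\in[0,1]^n:\sum_it_i=2\}$.

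{\bf [Corollary 2]}. Let $\beta>1$ and $w_1,\dots,w_n>0$. The relation
\begin{equation}\label{weighted}
C^\beta_{aA|B_1\cdots B_n}\leq\sum_{i=1}^nw_iC^\beta_{aAB_i}
\end{equation}
holds for all $(n+1)$-qubit states if and only if
\begin{equation}\label{cond}
\max_{t\in\mathcal{T}}\sum_{i=1}^n\big(t_i^{\beta/2}/w_i\big)^{1/(\beta-1)}\leq1.
\end{equation}
For $1<\beta\leq2$ this means $w_i^{-1/(\beta-1)}+w_j^{-1/(\beta-1)}\leq1$ for all $i\neq j$. The smallest admissible common weight is $2^{\beta-1}$ for $1<\beta\leq2$, and $2^{\beta/2}n^{\beta/2-1}$ for $\beta\geq2$.

{\sf [Proof].} Let $K(x)=\lim_{c\to\infty}\Phi_c(x)$. It equals $x_1+y$ if $x_1\geq y$, and $\sqrt{2X}$ otherwise. We have $\Phi_c\leq K$, and $\Phi_1(\epsilon x)/\epsilon\to K(x)$ as $\epsilon\to0$. By Theorem 1, (\ref{weighted}) holds for all states exactly when $K^\beta(x)\leq\sum_iw_ix_i^\beta$ for all $x\geq0$.

For $t\in\mathcal{T}$, the Cauchy--Schwarz inequality and $t_1\leq1$ give
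$$\sum_i\sqrt{t_i}\,x_i\leq\sqrt{t_1}\,x_1+\sqrt{2-t_1}\,y\leq K(x),$$
with equality for the choice (\ref{tchoice}). Thus $K(x)=\max_{t\in\mathcal{T}}\sum_i\sqrt{t_i}\,x_i$, and (\ref{cond}) follows from H\"older duality.

For $\beta\leq2$ the sum in (\ref{cond}) is convex in $t$. Its maximum is at a vertex of $\mathcal{T}$, where two entries equal one. For $\beta\geq2$ and equal weights the sum is concave and symmetric, so its maximum is at $t_i=2/n$. $\Box$

The linear relation gives only the common weight $n^{\beta-1}$. For $\beta\leq2$, the optimal weight does not grow with the number of qubits at all.

{\bf Example 2}. Suppose that all $n$ pairwise values of a mixed multiqubit state equal $1/n$. The linear relation gives the trivial bound $z\leq1$, and the weighted relations derived from it can do no better. Theorem 1 gives $z\leq\sqrt{2n-1}/n$, which tends to zero and is attained by (\ref{extremal}). For four qubits this maximum is $\sqrt5/3$.

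\section{Polygamy properties in arbitrary dimensions}
We now allow all parties to have arbitrary finite dimensions. For a bipartite state consider the linear mutual information
$$I(A:B)=S(\rho_A)+S(\rho_B)-S(\rho_{AB})=1-\Tr\rho_A^2-\Tr\rho_B^2+\Tr\rho_{AB}^2.$$
The bound $I(A:B)\leq C_a^2$ was obtained for two qubits in Ref.~\cite{gbs} from the closed formula for $C_a$. We prove it in every dimension without such a formula, and we add a converse.

We use the standard two-copy description of concurrence \cite{mb}. Let $F_Y$ swap two copies of a system $Y$, and let $\Pi_Y=(\id-F_Y)/2$. The map
$$\mathcal{B}(\psi,\phi)=2\,\Pi_A\Pi_B(\psi\otimes\phi)$$
is bilinear and symmetric. For every vector $\psi$ and every decomposition $\{\psi_k\}$ of $\rho$,
\begin{equation}\label{copy}
C(\psi)=\|\mathcal{B}(\psi,\psi)\|,\qquad I(A:B)=4\Tr[\Pi_A\Pi_B\,\rho^{\otimes2}]=\sum_{k,l}\|\mathcal{B}(\psi_k,\psi_l)\|^2.
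\end{equation}

{\bf [Theorem 2]}. Every bipartite state $\rho$ of rank $r$ satisfies
\begin{equation}\label{sandwich}
I(A:B)\leq C_a^2(\rho)\leq\min\{r,4\}\,I(A:B).
\end{equation}

{\sf [Proof].} \emph{Lower bound.} Let $V$ be the support of $\rho$. The function $C_a$ is concave and homogeneous on the cone of positive operators on $V$, and $\rho$ is an interior point of this cone. A supporting hyperplane at $\rho$ gives a Hermitian operator $W$ on $V$ such that $\Tr(W\rho)=C_a(\rho)$, and $\Tr(W\sigma)\geq C_a(\sigma)$ on the whole cone. In particular, $w(\psi)=\langle\psi|W|\psi\rangle\geq C(\psi)$ for $\psi\in V$. By polarization and the parallelogram law, for $\psi,\phi\in V$,
$$4\|\mathcal{B}(\psi,\phi)\|\leq C(\psi+\phi)+C(\psi-\phi)\leq w(\psi+\phi)+w(\psi-\phi)=2w(\psi)+2w(\phi).$$
Replace $(\psi,\phi)$ by $(t\psi,\phi/t)$ and optimize over $t>0$. This gives $\|\mathcal{B}(\psi,\phi)\|^2\leq w(\psi)w(\phi)$. By (\ref{copy}),
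$$I(A:B)\leq\Big(\sum_kw(\psi_k)\Big)^2=C_a^2(\rho).$$

\emph{The constant $r$.} Write any decomposition as $\psi_k=\rho^{1/2}e_k$, with nonzero $e_k\in V$ and $\sum_k|e_k\rangle\langle e_k|=\id_V$. Then $\sum_k\|e_k\|^2=r$, and
$$\sum_k\|e_k\|^{-2}\big(|e_k\rangle\langle e_k|\big)^{\otimes2}\leq\sum_k|e_k\rangle\langle e_k|\otimes\id_V=\id_V^{\otimes2}.$$
Conjugate by $(\rho^{1/2})^{\otimes2}$ and take the trace against $4\Pi_A\Pi_B$. We obtain $\sum_kC^2(\psi_k)/\|e_k\|^2\leq I(A:B)$. The Cauchy--Schwarz inequality now gives $(\sum_kC(\psi_k))^2\leq rI(A:B)$.

\emph{The constant $4$.} Restrict $A$ to the support of $\rho_A$. Let $p_1\geq p_2\geq\cdots>0$ be its eigenvalues, let $|j\rangle$ be the eigenvectors, and put $R_j=\langle j|\rho|j\rangle$. Then $\Tr R_j=p_j$, $\sum_jR_j=\rho_B$ and $\Tr\rho^2\geq\sum_j\Tr R_j^2$. Hence
\begin{equation}\label{offdiag}
I(A:B)\geq\sum_{j\neq k}S(R_j,R_k),
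\end{equation}
where the sum is over ordered pairs and every term is nonnegative.

If $p_1\leq1/2$, then (\ref{rev}) gives
$$\sum_{j\neq k}S(R_j,R_k)\geq\sum_j\frac{1-p_j}{p_j}S(R_j)\geq\sum_jS(R_j).$$
So $S(\rho_B)=\sum_{j,k}S(R_j,R_k)\leq2I(A:B)$, and the claim follows from (\ref{marg}).

If $1/2<p_1<1$, put $t=\sqrt{p_1/(1-p_1)}>1$ and $G=\mathrm{diag}(t^{-1/2},t^{1/2},\dots,t^{1/2})$ on $A$. On the antisymmetric subspace, $G\otimes G$ has only the eigenvalues $1$ and $t$. Thus $C(G\psi)\geq C(\psi)$ for all $\psi$. Let $R'=\sum_{j\geq2}R_j$. The operators $R_1/t$ and $tR'$ have equal traces, so (\ref{marg}), (\ref{rev}) and (\ref{offdiag}) give
$$C_a^2(\rho)\leq C_a^2(G\rho G)\leq2S(R_1/t+tR')\leq8S(R_1,R')\leq4I(A:B).$$
If $p_1=1$, then $C_a(\rho)=0$. $\Box$

The lower bound is attained by pure states. The constant $4$ is attained by the maximally mixed two-qubit state, for which $C_a=1$ and $I(A:B)=1/4$. Thus three purities determine the CoA within a factor of two in every dimension.

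{\bf [Theorem 3]}. Let $\rho_{AB_1\cdots B_n}$ be a state of rank $r$, with arbitrary finite local dimensions.

(1) We have
\begin{equation}\label{qudit}
C^2_{aA|B_1\cdots B_n}\leq\min\{r,4\}\sum_{i=1}^nC^2_{aAB_i}.
\end{equation}
In particular, (\ref{gbs}) holds for all pure states.

(2) We have $C_{aA|B_1\cdots B_n}\leq\sum_iC_{aAB_i}$.

{\sf [Proof].} The swaps $F_{B_i}$ commute, and their product is $F_{B_1\cdots B_n}$. A product of signs is negative only if one of them is negative, so $\Pi_{B_1\cdots B_n}\leq\sum_i\Pi_{B_i}$. By (\ref{copy}),
$$I(A:B_1\cdots B_n)\leq\sum_iI(A:B_i).$$
This inequality was proved for pure multiqubit states in Ref.~\cite{gbs}, and it also follows from the shadow inequalities \cite{rains}. Applying the upper bound of Theorem 2 on the left and its lower bound on the right proves (1).

For (2), take an optimal decomposition $\{\psi_k\}$ of $\rho$. The pure-state case of (1) and the superadditivity of $C_a$ give
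$$z=\sum_kC(\psi_k)\leq\sum_k\sum_iC_a\big((\psi_k)_{AB_i}\big)\leq\sum_ix_i.\qquad\Box$$

The state (\ref{pure}) with $X=1$ gives equality in (\ref{qudit}) for $r=1$. Example 1 shows that the constant for $r=2$ and the exponent in part (2) are optimal. Theorem 3 also supplies the basic inequality with $\delta=2$ that is needed to apply (\ref{xzl}), with $u=1$, to the CoA of pure qudit states.

The pure-state relation of Ref.~\cite{kim} is $z^2\leq\sum_i\tau_a^2(\rho_{AB_i})$. Here $\tau_a\geq C_a$ is the sum of the CoA of all two-qubit blocks in fixed local bases. Theorem 3 implies this relation and can be much tighter.

{\bf Example 3}. The totally antisymmetric state of three qutrits has $C^2_{A|BC}=4/3$. Every unit vector in the support of $\rho_{AB}$ or $\rho_{AC}$ has concurrence one, so $C_{aAB}=C_{aAC}=1$. Theorem 3 bounds $C^2_{A|BC}$ by $2$. In the computational basis, three of the nine two-qubit blocks are singlets of weight $1/3$. The other six are diagonal, with three entries equal to $1/6$ and one equal to zero. Each block has CoA $1/3$, so $\tau_a=3$ and the bound of Ref.~\cite{kim} is $18$.

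\section{Conclusion}
We have found the exact polygamy relation for the CoA and the CRENoA of multiqubit states. It holds for mixed states, where the squared inequality fails, and it is attained for all possible pairwise values. It therefore cannot be tightened by any choice of powers or weights. We have also proved the squared inequality for the CoA of pure states in all finite dimensions, and shown that mixed states violate it by at most a factor of four. These results concern the CoA, and the CRENoA when $A$ is a qubit; we make no claim for other assisted measures. The best constant in (\ref{qudit}) that is valid for all ranks and dimensions lies between $2$ and $4$. We have shown that it is $2$ for qubits and for states of rank two, and its general value remains open.

\end{document}
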